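\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Capa}{Cap}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\sc The fractional stochastic heat equation on the circle: Hitting probabilities are comparable to capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a system of $d$ heat equations on $S^1$ with an additive noise that is fractional in time and homogeneous in space. We prove that the probability that the solution hits a set is bounded above and below by multiples of the same capacity. This characterizes the polar sets for every Hurst parameter. The only hypothesis on the noise is a doubling condition, and an example shows that it cannot be removed. The proof uses no Markov property, and also identifies the polar sets of fractional Brownian motion.
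\end{abstract}

\noindent{\it AMS subject classifications:} Primary: 60H15, 60J45; Secondary: 60G15, 60G22.

\section{Introduction and main results}

Let $H\in(0,1)$, and let $u=(u_1,\dots,u_d)$ solve
\begin{equation}\label{eq}
\frac{\partial u_i}{\partial t}(t,x)=\Delta_xu_i(t,x)+\frac{\partial B_i^H}{\partial t}(t,x),\qquad t>0,\ x\in S^1,
\end{equation}
with $u(0,\cdot)=0$. The $B_i^H$ are independent centered Gaussian fields, fractional Brownian in time with Hurst parameter $H$, with spatial covariance $\sum_{n\ge0}q_n\cos n(x-y)$. The $q_n$ are nonnegative and not all zero. By \cite{TTV}, a solution exists exactly when $\sum_{n\ge1}q_nn^{-4H}<\infty$, which we always assume. Its coordinates are independent copies of
\begin{equation}\label{series}
u_1(t,x)=\sum_{n\ge0}\sqrt{q_n}\,\big(Y_n(t)\cos nx+Y_n'(t)\sin nx\big),\qquad Y_n(t)=\int_0^te^{-n^2(t-s)}B_n(ds),
\end{equation}
where the $B_n$ are independent standard fractional Brownian motions and $(Y_n')$ is an independent copy of $(Y_n)$.

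We write $f\asymp g$ when $f/g$ lies between two positive constants. For a nonincreasing kernel $k:[0,\infty)\to(0,\infty]$, set
\[
I_k(\mu)=\iint k(|y-y'|)\,\mu(dy)\mu(dy'),\qquad \Capa_k(A)=\big[\inf I_k(\mu)\big]^{-1},
\]
the infimum being over probability measures with compact support in $A\subset\R^d$. For $s\in\R$, $\Capa_s$ corresponds to $k(r)=r^{-s}$, $1+\log^+(1/r)$ or $1$, according as $s>0$, $s=0$ or $s<0$. Hausdorff measure is denoted by $\mathscr H_s$, with $\mathscr H_s=\infty$ for $s<0$. A set is \emph{polar} if $u((0,\infty)\times S^1)$ almost surely misses it.

Nualart and Viens \cite{NV} studied \eqref{eq} under the hypothesis
\begin{equation}\label{hq}
q_n\asymp n^{4H-2\alpha-1}\quad\text{for large }n,
\end{equation}
with $\alpha\in(0,1]$ and $\alpha\ne2H$. Their main theorem states that, for compact intervals $I,J$ and $\beta=\frac1\alpha+(\frac2\alpha\vee\frac1H)$,
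\begin{equation}\label{old}
c\,\Capa_{d-\beta}(A)\le\P\{u(I\times J)\cap A\neq\emptyset\}\le C\,\mathscr H_{d-\beta}(A).
\end{equation}
Bounds of this form were obtained for space-time white noise in \cite{DKN}, and for broad classes of Gaussian fields in \cite{BLX,HS}. They leave undecided every set of zero capacity and positive Hausdorff measure, such as a point when $d=\beta$.

Part of this gap has since been closed. Dalang, Mueller and Xiao \cite{DMX}, building on a covering argument of Talagrand \cite{Tal}, proved that points are polar in the critical dimension for many Gaussian fields, including solutions of linear heat equations. Lee, Song, Xiao and Yuan \cite{LSXY} extended this to sets whose neighborhoods satisfy a volume bound. Hakiki, Lee and Xiao \cite{HLX} treated points for fields with logarithmic factors in the variance. An upper bound by capacity is classical for Brownian motion, and is known for the Brownian sheet \cite{KS} and related hyperbolic equations \cite{DN}, where a Markov structure is available. For Gaussian fields other than the sheet, the description of polar sets is recorded as unresolved in \cite{HLX}.

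The aim of this paper is to close the gap in \eqref{old} completely. Define
\[
\sigma(h)^2=\sum_{n\ge0}q_n(h\wedge n^{-2})^{2H},\qquad \psi(x,y)^2=\sum_{n\ge1}q_nn^{-4H}\big(1-\cos n(x-y)\big),
\]
with $0^{-2}=\infty$. These measure the increments of $u$ in time and in space. Let $v(r)$ be the Lebesgue measure of $\{x:\psi(x,0)\le r\}$, and put
\begin{equation}\label{K}
\tau(r)=\max\{h\in[0,1]:\sigma(h)\le r\},\qquad V=\tau v,\qquad K(r)=1+\int_{r\wedge1}^1\frac{V(s)}{s^{d+1}}\,ds .
\end{equation}
We replace \eqref{hq} by the doubling condition
\begin{equation}\label{D}
V(2r)\le C\,V(r)\quad\text{for all }r>0.\tag{D}
\end{equation}

\begin{thm}\label{main}
Assume \eqref{D}. Then $u$ has a continuous version on $(0,\infty)\times S^1$. For all non-trivial compact intervals $I\subset(0,\infty)$, $J\subset S^1$ and all $M>0$, there is $C<\infty$ such that, for every Borel set $A\subset[-M,M]^d$,
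\[
C^{-1}\Capa_K(A)\le\P\{u(I\times J)\cap A\ne\emptyset\}\le C\,\Capa_K(A).
\]
\end{thm}

For power laws this gives the whole range of exponents.

\begin{cor}\label{power}
Assume \eqref{hq} for some $\alpha>0$, and let
\[
\beta=\frac1{\alpha\wedge1}+\frac2{\alpha\wedge2H},\qquad \theta=\frac12\1_{\{\alpha=1\}}+\frac1{2H}\1_{\{\alpha=2H\}}.
\]
Then \eqref{D} holds and, for $0<r\le1$,
\[
K(r)\asymp\begin{cases}r^{\beta-d}(\log(e/r))^{-\theta}&\text{if }d>\beta,\\
(\log(e/r))^{1-\theta}&\text{if $d=\beta$ and $\alpha\ne2H$},\\
1&\text{otherwise}.\end{cases}
\]
\begin{itemize}
\item[\rm(a)] If $\alpha\notin\{1,2H\}$, then $\P\{u(I\times J)\cap A\ne\emptyset\}\asymp\Capa_{d-\beta}(A)$. Thus a Borel set $A$ is polar if and only if $\Capa_{d-\beta}(A)=0$. In particular, for $d\ge\beta$, Borel sets of $\sigma$-finite $\mathscr H_{d-\beta}$-measure are polar.
\item[\rm(b)] Points are polar for $d>\beta$ and nonpolar for $d<\beta$. For $d=\beta$, they are polar if and only if $\alpha\neq2H$.
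\end{itemize}
\end{cor}

Here are three examples.
\begin{itemize}
\item For space-time white noise, the polar sets are exactly those with $\Capa_{d-6}(A)=0$.
\item For noise that is white in space, $\alpha=2H-\frac12$. Then $\beta=\frac6{4H-1}$ if $\frac14<H\le\frac34$, and $\beta=1+\frac4{4H-1}$ if $H>\frac34$.
\item For $H=\frac12$ and $q_n\asymp1/n$, points are hit in the critical dimension $d=\beta=3$.
\end{itemize}

\begin{rem}
The endpoint $\alpha=1$ is included in the statement of \cite{NV}. At this value, however, the spatial increments carry a logarithmic factor, which changes the kernel as shown above.
\end{rem}

Theorem \ref{main} is false for arbitrary $(q_n)$, even if one is allowed to change the kernel.

\begin{prop}\label{counter}
Let $H=\frac12$ and $d=7$. There is a sequence $(q_n)$ for which $u$ is H\"older continuous, but no nonincreasing kernel $k$ satisfies $\P\{u([1,2]\times S^1)\cap A\neq\emptyset\}\asymp\Capa_k(A)$ over compact sets $A\subset[-1,1]^7$.
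\end{prop}

Our proof uses only four properties of $u$, so it applies to other fields.

\begin{thm}\label{fbm}
Let $X:\R^N\to\R^d$ be a continuous centered Gaussian field with i.i.d.\ coordinates and stationary increments, with $X(0)=0$ and $\Var X_1(z)>0$ for $z\neq0$. Let $\sigma_0$ be continuous and nondecreasing on $[0,\delta]$, and regularly varying at $0$ with index in $(0,1)$. Suppose that $\|X_1(z)\|_2\le C\sigma_0(|z|)$ for $|z|\le\delta$, and that
\begin{equation}\label{slnd}
\Var\big(X_1(z)\mid X_1(w):r\le|w-z|\le\delta\big)\ge c\,\sigma_0(r)^2,\qquad0<r\le|z|\wedge\delta.
\end{equation}
Then, for each compact box $E\subset\R^N\setminus\{0\}$ with nonempty interior, uniformly over Borel sets $A\subset[-M,M]^d$,
\[
\P\{X(E)\cap A\ne\emptyset\}\asymp\Capa_{K_0}(A),\qquad K_0(r)=\int_{|w|\le\delta}\frac{dw}{(\sigma_0(|w|)\vee r)^d}.
\]
\end{thm}

Fractional Brownian motion of index $H$ satisfies \eqref{slnd} with $\sigma_0(r)=r^H$, by \cite[Lemma 7.1]{Pitt}. Its polar sets are therefore those with $\Capa_{d-N/H}(A)=0$. In general, points are polar if and only if $\int_0^\delta r^{N-1}\sigma_0(r)^{-d}dr=\infty$. This proves \cite[Conjecture 1.7]{HLX}.

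The new part of these results is the upper bound. As in the Markov case (see \cite{BPP}), we stop at a first hit and estimate the future occupation of an equilibrium measure. The difficulty is that the past leaves a drift, which may carry the field away from $A$, and that the hitting point is not a typical point. We control the drift in time by a union bound over dyadic cubes, whose total cost is the energy of the equilibrium measure. We compensate for large spatial increments by inserting a weight in the occupation integral. No decorrelation in space is needed, and this is what allows $\alpha\ge1$.

Section 2 states the four properties and verifies them for $u$. Section 3 collects Gaussian estimates. Section 4 proves Theorems \ref{main} and \ref{fbm} and Corollary \ref{power}. The Appendix proves Proposition \ref{counter}. The letters $c,C$ denote positive constants that may change from line to line and never depend on $A$.

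\section{Regularity and nondeterminism of the solution}

\subsection{Four conditions}\label{setting}

We work in the following setting. Let $\Gamma$ be a compact metric space, with a continuous pseudometric $\psi$ and a finite Borel measure $m$. Assume that $m\{y:\psi(x,y)\le r\}\asymp v(r)$ uniformly in $x$ and $r>0$, where $v$ is positive and nondecreasing. Let $\sigma$ be continuous and nondecreasing on $[0,\infty)$ and vanish only at $0$. Assume that $\sigma(h)/h^\gamma$ is nonincreasing for some $\gamma\in(0,1)$.

Define $\tau,V,K$ by \eqref{K}, and write $\tau_k=\tau(2^{-k})$. When $2^{-k}<\sigma(1)$,
\begin{equation}\label{tau}
\sigma(\tau_k)=2^{-k},\qquad\tau_{k+1}\le2^{-1/\gamma}\tau_k.
\end{equation}
Equip $\T=[t_0,t_1]\times\Gamma$ with the measure $dz=dt\,m(dx)$ and the pseudometric
\[
\rho((t,x),(s,y))=\sigma(|t-s|)\vee\psi(x,y).
\]
The closed $\rho$-balls $B(z,r)$ have measure comparable to $V(r)$.

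Let $X:\T\to\R^d$ be a centered Gaussian field with i.i.d.\ coordinates. Let $\F_t$ be generated by the $X(s,y)$ with $s\le t$ and $y\in\Gamma$. Consider the following conditions.
\begin{itemize}
\item[(A1)] $\Var X_1(z)\asymp1$ and $\|X_1(z)-X_1(z')\|_2\le C\rho(z,z')$.
\item[(A2)] $\Var(X_1(t+h,x)\mid\F_t)\ge c\,\sigma(h)^2$ for $t_0\le t<t+h\le t_1$.
\item[(A3)] For some $\e_0>0$, $\Var(X_1(z')\mid X_1(z))\ge c\rho(z,z')^2$ whenever $\rho(z,z')\le\e_0$.
\item[(A4)] For all $(t,x)\in\T$, all $s_k\in[t,(t+\tau_k)\wedge t_1]$ and all finite real sequences $(c_k)$,
\[
\Big\|\sum_{k\ge0}c_k2^k\big(X_1(s_k,x)-X_1(t,x)\big)\Big\|_2^2\le C\sum_kc_k^2 .
\]
\end{itemize}

The last condition says that time increments at different scales are almost orthogonal. The next lemma gives a way to check it.

\begin{lem}\label{bessel}
Suppose that, for each $x$, $X_1(\cdot,x)$ has the law of $Z+Z^\sharp$, where $Z$ has stationary increments and, uniformly in $x$,
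\[
\|Z(t+h)-Z(t)\|_2\le C\sigma(h),\qquad\|Z^\sharp(t+h)-Z^\sharp(t)\|_2\le Ch\qquad(0\le h\le1).
\]
Then {\rm(A4)} holds.
\end{lem}

\begin{proof}
We may discard finitely many $k$, so that \eqref{tau} applies. Since $\sum_k(2^k\tau_k)^2<\infty$, the Cauchy--Schwarz inequality takes care of $Z^\sharp$. It also takes care of the linear term in the spectral representation of $Z$.

Let $\Pi$ be the spectral measure of the remaining part of $Z$, and let $e_k$ be the increment of that part over $[t,s_k]$. Put $f_k(\lambda)=1\wedge\tau_k|\lambda|$. Averaging the bound $\int(1-\cos h\lambda)\Pi(d\lambda)\le C\sigma(h)^2$ over $h\in[0,\tau_k]$ gives $\int f_k^2\,d\Pi\le C4^{-k}$. Moreover $|\E e_ke_l|\le4\int f_kf_l\,d\Pi$.

For $k\le l$ let $j=\lfloor(k+l)/2\rfloor$. On $\{|\lambda|\le1/\tau_j\}$ we have $f_l=(\tau_l/\tau_j)f_j$. On the complement, $f_k=f_j=1$. By Cauchy--Schwarz and \eqref{tau},
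\[
2^{k+l}|\E e_ke_l|\le C\big(2^{-(1/\gamma-1)(l-j)}+2^{-(j-k)}\big).
\]
This decays geometrically in $l-k$, which implies (A4).
\end{proof}

\subsection{Estimates for the solution}

\begin{lem}\label{modes}
Let $n\ge0$, $t\ge0$, $h>0$ and $\ell=h\wedge n^{-2}$. With constants depending only on $H$,
\[
\|Y_n(t+h)-Y_n(t)\|_2\le C\ell^H,\qquad\Var\big(Y_n(t+h)\mid B_n(s),\,0\le s\le t\big)\ge c\,\ell^{2H}.
\]
\end{lem}

\begin{proof}
Put $a=n^2$. The first bound is clear if $a=0$. Otherwise, integration by parts gives
\[
Y_n(t)=e^{-at}B_n(t)+a\int_0^te^{-a(t-s)}(B_n(t)-B_n(s))\,ds,
\]
so $\|Y_n(t)\|_2\le Ca^{-H}$. This settles the case $ah>1$. If $ah\le1$, the increment equals $B_n(t+h)-B_n(t)-a\int_t^{t+h}Y_n(s)ds$. Its norm is at most $h^H+Ca^{1-H}h\le Ch^H$.

For the second bound we use a test function, as is usual for local nondeterminism. Extend $B_n$ to $\R$. By its spectral representation, for each $f\in C_c^\infty(\R)$ with $f(0)=0$ there is a centered variable $\zeta$, jointly Gaussian with $B_n$, such that
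\[
\E[\zeta B_n(s)]=f(s)\ \text{ for all }s,\qquad\E\zeta^2\le C\int|\hat f(\lambda)|^2|\lambda|^{2H+1}d\lambda .
\]
Fix a smooth $g$ supported in $[0,2]$, nondecreasing on $[0,1]$, with $g(1)=1$. Take $f(s)=g((s-t-h+\ell)/\ell)$. Then $\zeta$ is independent of $(B_n(s))_{0\le s\le t}$, $\E\zeta^2\le C\ell^{-2H}$, and
\[
\E[\zeta Y_n(t+h)]=\int_{t+h-\ell}^{t+h}e^{-a(t+h-s)}f'(s)\,ds\ge e^{-1}.
\]
The conditional variance is at least $(\E[\zeta Y_n(t+h)])^2/\E\zeta^2$, and the bound follows.
\end{proof}

\begin{prop}\label{verify}
For every $(q_n)$ and $0<t_0<t_1$, the solution $u$ satisfies {\rm(A1)--(A4)} on $[t_0,t_1]\times S^1$, with $\sigma,\psi$ as in Section 1 and $\gamma=H$.
\end{prop}

\begin{proof}
Lemma \ref{modes} with $t=0$ shows that $\Var Y_n(h)\asymp(h\wedge n^{-2})^{2H}$. By \eqref{series}, for $t\in[t_0,t_1]$,
\[
\Var u_1(t,x)\asymp1,\qquad\|u_1(t,x)-u_1(t,y)\|_2\asymp\psi(x,y).
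\]
Summing the two bounds of Lemma \ref{modes} against $q_n$ gives the rest of (A1), and also (A2), since $\F_t$ is contained in the $\sigma$-field of the noise up to time $t$.

For (A3), let $\Delta(z,z')$ be the area of the parallelogram spanned by $u_1(z)$ and $u_1(z')$ in $L^2(\P)$. It is symmetric, and $\Delta(z,z')^2\asymp\Var(u_1(z')\mid u_1(z))$. Let $z=(t,x)$ and $z'=(s,y)$ with $s\le t$, and put $z''=(t,y)$. By (A2), $\Delta(z,z')\ge c\sigma(t-s)$. The variables $u_1(z)$ and $u_1(z'')$ have the same variance, so $\Delta(z,z'')\ge c\psi(x,y)$ when $\psi(x,y)$ is small. Hence also $\Delta(z,z')\ge c\psi(x,y)-C\sigma(t-s)$. The two lower bounds together give (A3).

Finally, $u_1(\cdot,x)$ has the law of $\sum_n\sqrt{q_n}Y_n$. For $n\ge1$ write $Y_n(t)=\bar Y_n(t)-e^{-n^2t}\bar Y_n(0)$, where $\bar Y_n(t)=\int_{-\infty}^te^{-n^2(t-s)}B_n(ds)$ is stationary. Letting $t\to\infty$ in the bounds for $Y_n$ shows that $\|\bar Y_n(0)\|_2\le Cn^{-2H}$ and that $\bar Y_n$ obeys the same increment bound as $Y_n$. Since $\sup_nn^2e^{-n^2t_0}<\infty$, Lemma \ref{bessel} applies with
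\[
Z=\sqrt{q_0}B_0+\sum_{n\ge1}\sqrt{q_n}\,\bar Y_n,\qquad Z^\sharp(t)=-\sum_{n\ge1}\sqrt{q_n}\,e^{-n^2t}\bar Y_n(0).\qedhere
\]
\end{proof}

\section{Gaussian bounds for densities and oscillations}

Throughout this section, $X$ satisfies (A1).

\begin{lem}\label{biv}
Assume {\rm(A3)}, and let $0<\rho=\rho(z,z')\le\e_0$. For $y,y'$ in a fixed bounded set, the density of $(X(z),X(z'))$ at $(y,y')$ is at most $C(\rho\vee|y-y'|)^{-d}$.
\end{lem}

\begin{proof}
Given $X(z)=y$, the vector $X(z')$ is Gaussian. Its mean is within $C\rho$ of $y$, and its covariance is a multiple of the identity comparable to $\rho^2$. So the joint density is at most $C\rho^{-d}\exp(-c|y-y'|^2/\rho^2)$.
\end{proof}

By a \emph{Gaussian seminorm} we mean an integrable variable $N=\sup_j|\xi_j|$, where $(\xi_j)$ is a countable centered family, jointly Gaussian with $X$. Put $s(N)=\sup_j\|\xi_j\|_2$, so that $s(N)\le C\,\E N$. The Borell--TIS inequality \cite[Theorem 2.1.1]{AT} states that
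\[
\P\{N\ge\E N+\lambda\}\le\exp(-\lambda^2/2s(N)^2).
\]
It implies $\|N\|_p\le C_p\E N$ for $p<\infty$. The next lemma refines the conditioning argument used for small balls in \cite{DKN,BLX}.

\begin{lem}\label{cond}
Let $N$ be a Gaussian seminorm and $z\in\T$.
\begin{itemize}
\item[\rm(a)] If $\E N\le C_0$, then $\E[\varphi(X(z))(1+N)^p]\le C\int\varphi(y)\,dy$ for all Borel $\varphi\ge0$ and $p\ge1$.
\item[\rm(b)] Let $X$ be continuous and let $R\subset\T$ be compact, with $\E\sup_{w\in R}|X(w)-X(z)|\le C_0\e$. Let $Q\subset\R^d$ be a Borel set of diameter at most $C_0\e$. If $s(N)\le C_0$, then for $\lambda\ge0$,
\[
\P\{X(R)\cap Q\ne\emptyset,\ N\ge\E N+\lambda\}\le C\e^de^{-c\lambda^2}.
\]
\end{itemize}
The constants depend only on $C_0,d,p$ and the bounds on $\Var X_1(z)$. The choice $N=0$, $\lambda=0$ is allowed in {\rm(b)}.
\end{lem}

\begin{proof}
Let $Y=X(z)$ and $N'=\sup_j|\xi_j-\E[\xi_j\mid Y]|$. Then $N'$ is independent of $Y$, $s(N')\le s(N)$, and $\E N'\le\E N$ by Jensen's inequality. Also $N\le N'+Cs(N)|Y|$. Part (a) follows, because the density of $Y$ is at most $Ce^{-c|y|^2}$.

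For (b), apply the same decomposition to $O=\e^{-1}\sup_{w\in R}|X(w)-Y|$, and fix $y_Q\in Q$. On the event in question, if $j-1\le|Y|<j$, then
\[
|Y-y_Q|\le C\e(j+O'),\qquad N'\ge\E N'+\lambda-Cj .
\]
The pair $(O',N')$ is independent of $Y$. Integrating first over $Y$, and then using Cauchy--Schwarz and Borell--TIS, we bound the probability by
\[
C\e^d\sum_{j\ge1}e^{-cj^2}\E\big[(j+O')^d;\,N'\ge\E N'+\lambda-Cj\big]
\le C\e^d\sum_{j\ge1}j^de^{-cj^2-c(\lambda-Cj)_+^2}.
\]
This is at most $C\e^de^{-c'\lambda^2}$.
\end{proof}

For the rest of the section, assume \eqref{D}. There is then $\nu>0$ such that
\begin{equation}\label{nu}
V(r/\lambda)\ge c\lambda^{-\nu}V(r),\qquad v(r/\lambda)\ge c\lambda^{-\nu}v(r)\qquad(\lambda\ge1).
\end{equation}
The second inequality follows from the first because $\tau$ is monotone. By comparing volumes, $\T$ can be covered by $C/V(r)$ balls of radius $r$, and $B(z,r)$ by $C(r/\eta)^\nu$ balls of radius $\eta\le r$. By Dudley's theorem, $X$ has a continuous version. So does each of the predicted fields
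\[
X^t(w)=\E[X(w)\mid\F_t],\qquad w\in\T,
\]
whose increments are smaller in $L^2$. Define the local H\"older seminorm
\[
[f]_{z,r}=\sup\Big\{\frac{|f(w)-f(w')|}{\sqrt{r\rho(w,w')}}:\ w,w'\in B(z,r),\ \rho(w,w')>0\Big\}.
\]

\begin{lem}\label{holder}
Uniformly in $z$, $r>0$ and finite sets $\mathscr T\subset[t_0,t_1]$, we have $\E[X]_{z,r}\le C$ and $\E\max_{t\in\mathscr T}[X^t]_{z,r}\le C$.
\end{lem}

\begin{proof}
Let $\delta_j=2^{1-j}r$, $j\ge0$. Dudley's entropy bound \cite[Section 1.3]{AT} gives
\[
\E\sup_{\substack{w,w'\in B(z,r)\\ \rho(w,w')\le\delta_j}}|X(w)-X(w')|\le C\int_0^{\delta_j}\sqrt{1+\log(2r/\eta)}\,d\eta\le C\delta_j\sqrt{1+j}.
\]
Divide by $\sqrt{r\delta_{j+1}}$ and sum over $j$ to get the first bound. Since $[X^t]_{z,r}\le\E([X]_{z,r}\mid\F_t)$, the second follows from Doob's $L^2$ inequality.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{fbm} and Corollary \ref{power}}

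We remain in the setting of Section \ref{setting}. Let $\D_k$ be the family of half-open dyadic cubes of side $2^{-k}$ in $\R^d$, and let $Q_k(y)\in\D_k$ be the one containing $y$. Fix $k_0\ge0$ with $2^{-k_0}<\sigma(1)$, and put
\[
b_k=2^{kd}V(2^{-k}),\qquad\En_n(\mu)=\sum_{k=k_0}^nb_k\sum_{Q\in\D_k}\mu(Q)^2\qquad(k_0\le n\le\infty).
\]
We compare Euclidean and dyadic energies as in \cite{PP}. Since $V$ is nondecreasing,
\begin{equation}\label{Kdy}
c\sum_{k\ge k_0}b_k\1_{\{r\le\sqrt d\,2^{-k}\}}\le K(r)\le C+C\sum_{k\ge k_0}b_k\1_{\{r<2^{-k}\}}.
\end{equation}
For a probability measure $\mu$ on a fixed bounded set, we have $\En_{k_0}(\mu)\ge c$ and
\begin{equation}\label{nbr}
(\mu\otimes\mu)\{|y-y'|<2^{-k}\}\le3^d\sum_{Q\in\D_k}\mu(Q)^2 .
\end{equation}
Hence $I_K(\mu)\asymp\En_\infty(\mu)$ for such measures.

The lower bound is the usual second moment argument. It does not need \eqref{D}.

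\begin{thm}\label{lower}
Let $X$ be continuous and satisfy {\rm(A1)} and {\rm(A3)}. Let $E\subset\T$ be compact with positive measure. Then $\P\{X(E)\cap A\ne\emptyset\}\ge c\Capa_K(A)$ for all compact $A\subset[-M,M]^d$.
\end{thm}

\begin{proof}
Shrinking $E$, we may assume that its $\rho$-diameter is at most $\e_0$. Let $\mu$ be a probability measure on $A$. Spread its mass uniformly on each cube of $\D_n$, obtaining a measure $\mu_n$ with density $\varphi_n$. This leaves the terms $k\le n$ of $\En_\infty$ unchanged, and does not increase the others. So $I_K(\mu_n)\le CI_K(\mu)$.

Let $L_n=\int_E\varphi_n(X(z))\,dz$. By (A1), $\E L_n\ge c$. Since
\[
\int_\T(\rho(z,z')\vee r)^{-d}dz'\le C\int_r^\infty V(s)s^{-d-1}ds\le CK(r),
\]
Lemma \ref{biv} gives $\E L_n^2\le CI_K(\mu_n)$. Thus $\P\{L_n>0\}\ge c/I_K(\mu)$. If $L_n>0$, then $X(E)$ comes within $\sqrt d\,2^{-n}$ of $A$. Let $n\to\infty$, using compactness, and optimize over $\mu$.
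\end{proof}

For the upper bound we need a discrete equilibrium measure. Given a nonempty compact $A\subset[-M,M]^d$ and $n\ge k_0$, let $A_n$ be the union of the cubes of $\D_n$ at distance less than $2^{-n}$ from $A$. Its interior contains $A$.

\begin{lem}\label{equil}
There is a measure $\mu_n$ on $A_n$, with a bounded density, such that the functions $a_k(y)=b_k\mu_n(Q_k(y))$ satisfy
\begin{equation}\label{pot}
\sum_{k=k_0}^na_k\le1\ \text{ on }\R^d,\qquad\sum_{k=k_0}^na_k=1\ \text{ on }A_n.
\end{equation}
Its total mass $\kappa_n$ equals $\En_n(\mu_n)$, and $\limsup_n\kappa_n\le C\Capa_K(A)$.
\end{lem}

\begin{proof}
Maximize $2\mu(\R^d)-\En_n(\mu)$ over positive measures on $A_n$ with constant density on each cube of $\D_n$. This is a coercive problem in finitely many variables. At the maximizer, $\sum_ka_k\ge1$ on $A_n$, with equality on each cube of $\D_n$ of positive mass. Integrating against $\mu_n$ gives $\En_n(\mu_n)=\kappa_n$.

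Given $y$ with $a_{k_0}(y)>0$, let $k\le n$ be maximal with $a_k(y)>0$. Pick $y'\in Q_k(y)$ in a cube of $\D_n$ of positive mass. Then $a_l(y)\le a_l(y')$ for all $l$. This proves \eqref{pot}.

Finally, $\En_n(\mu_n/\kappa_n)=1/\kappa_n$. Take a subsequence along which $\kappa_n$ tends to its upper limit $\kappa$ and $\mu_n/\kappa_n$ converges weakly. The limit $\mu$ is a probability measure on $A$. The set in \eqref{nbr} is open, so \eqref{Kdy}, \eqref{nbr} and Fatou's lemma give $I_K(\mu)\le C/\kappa$.
\end{proof}

\begin{thm}\label{upper}
Assume \eqref{D}, {\rm(A1)}, {\rm(A2)} and {\rm(A4)}. Let $E=[t_0,t']\times\Gamma$ with $t'<t_1$. Then $\P\{X(E)\cap A\ne\emptyset\}\le C\Capa_K(A)$ for all compact $A\subset[-M,M]^d$.
\end{thm}

\begin{proof}
Choose $k_0$ so large that $\tau_{k_0}\le t_1-t'$. Fix $n$ and a finite set $F\subset E$. We will prove that
\begin{equation}\label{goal}
\P\{X(F)\cap A_n\ne\emptyset\}\le C\kappa_n,
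\end{equation}
with $C$ independent of $F$ and $n$. The theorem follows by letting $F$ increase to a dense subset of $E$, and then $n\to\infty$.

Write $\mu=\mu_n$, and let $\varphi$ be its density. The indices $k,l$ range over $\{k_0,\dots,n\}$. Let $\mathscr T$ be the set of time coordinates of points of $F$. For $w\in\T$ and $z=(t,x)\in F$, put
\[
G_k(w)=\max_{s\in\mathscr T}[X^s]_{w,2^{1-k}},\qquad
D_k(z)=2^k\sup_{t\le s\le t+\tau_k}|X^t(s,x)-X(t,x)|.
\]
These are Gaussian seminorms, and $\E G_k(w)\le C$ by Lemma \ref{holder}. The variable $D_k(z)$ is $\F_t$-measurable. It measures the drift in time at scale $k$.

\medskip\noindent\emph{Step 1: the drift at a hitting point.} We claim that there is a constant $\Lambda$ such that, outside an event of probability at most $C\kappa_n$, every $z\in F$ with $X(z)\in A_n$ satisfies
\begin{equation}\label{reg}
\sum_ka_k(X(z))\,D_k(z)^2\le\Lambda .
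\end{equation}

For each $k$, cover $\T$ by at most $C/V(2^{-k})$ balls $R=B(z_R,2^{-k})$. For $Q\in\D_k$ with $\mu(Q)>0$, define the integer $j(Q)$ by
\[
2^{-j(Q)-1}<b_k\mu(Q)\le2^{-j(Q)}.
\]
By \eqref{pot}, $j(Q)\ge0$. Let $S(Q)$ be the set of levels $l\le k$ at which the cube $Q'\in\D_l$ containing $Q$ has $j(Q')=j(Q)$. For each ball $R$ of level $k$ that meets $F$, consider
\[
N_{R,Q}=\max_{z\in F\cap R}\Big(\sum_{l\in S(Q)}D_l(z)^2\Big)^{1/2}.
\]
For $z\in F\cap R$ and $l\le k$ we have $D_l(z)\le\sqrt2\,G_l(z_R)$. Hence $\E N_{R,Q}\le C|S(Q)|^{1/2}$.

Next, $N_{R,Q}$ is the supremum of the variables
\[
\E\Big[\sum_{l\in S(Q)}2^l\,\xi_l\cdot\big(X(s_l,x)-X(t,x)\big)\Bigm|\F_t\Big]
\]
over $(t,x)\in F\cap R$, $s_l\in[t,t+\tau_l]$ and $\xi_l\in\R^d$ with $\sum_l|\xi_l|^2\le1$. Conditional expectation is a contraction in $L^2$, so (A4) gives $s(N_{R,Q})\le C$.

By Lemmas \ref{holder} and \ref{cond}(b), we can therefore choose a constant $C_1$ such that the event
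\[
\Omega_{R,Q}=\big\{X(R)\cap Q\ne\emptyset,\ N_{R,Q}\ge\E N_{R,Q}+C_1\sqrt{j(Q)}\big\}
\]
has probability at most $C2^{-kd}4^{-j(Q)}\le C2^{-kd}b_k^2\mu(Q)^2$. The union of all these events has probability at most
\[
C\sum_k\frac{2^{-kd}b_k^2}{V(2^{-k})}\sum_{Q\in\D_k}\mu(Q)^2=C\En_n(\mu)=C\kappa_n .
\]

Suppose that none of them occurs, and let $z\in F$ with $y=X(z)\in A_n$. For $j\ge0$ set $S_j=\{l:2^{-j-1}<a_l(y)\le2^{-j}\}$. If $S_j\neq\emptyset$, take $k=\max S_j$, $Q=Q_k(y)$, and a ball $R$ of level $k$ containing $z$. Then $S(Q)=S_j$, $j(Q)=j$, and $X(R)$ meets $Q$. Since $\Omega_{R,Q}$ fails,
\[
\sum_{l\in S_j}D_l(z)^2\le C(|S_j|+j).
\]
Multiply by $2^{-j}$ and sum over $j$. As $\sum_j2^{-j}|S_j|\le2$ by \eqref{pot}, we obtain \eqref{reg}.

\medskip\noindent\emph{Step 2: a weighted occupation integral.} With $\nu$ as in \eqref{nu}, put $p=2\nu+1$ and
\[
L=\int_\T\varphi(X(w))\sum_la_l(X(w))\,(1+G_l(w))^p\,dw .
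\]
By Lemma \ref{cond}(a) and \eqref{pot},
\begin{equation}\label{EL}
\E L\le C\sum_l\int\varphi(y)a_l(y)\,dy=C\kappa_n .
\end{equation}

\medskip\noindent\emph{Step 3: the future of a regular hit.} Call $z=(t,x)\in F$ a \emph{regular hit} if $X(z)\in A_n$ and \eqref{reg} holds. This event belongs to $\F_t$. We claim that, on it,
\begin{equation}\label{future}
\E[L\mid\F_t]\ge c.
\end{equation}

Write $y=X(z)$, $a_k=a_k(y)$ and $g_k=1+[X^t]_{z,2^{-k}}$. Let $\mathscr K=\{k:D_k(z)^2\le2\Lambda\}$. By \eqref{pot} and \eqref{reg}, $\sum_{k\in\mathscr K}a_k\ge\frac12$. For $k\in\mathscr K$ define
\[
W_k=(t+\tau_{k+1},t+\tau_k]\times\{x'\in\Gamma:\psi(x,x')\le2^{-k}g_k^{-2}\}.
\]
These sets are disjoint and $\F_t$-measurable, and $W_k\subset B(z,2^{-k})$. By \eqref{tau} and \eqref{nu}, $W_k$ has measure at least $c\,g_k^{-2\nu}V(2^{-k})$.

Let $w=(s,x')\in W_k$. Then
\[
|X^t(w)-y|\le|X^t(s,x')-X^t(s,x)|+2^{-k}D_k(z)\le(1+\sqrt{2\Lambda})\,2^{-k}.
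\]
Given $\F_t$, the vector $X(w)$ is Gaussian with mean $X^t(w)$ and independent coordinates. Their common variance is at most $C4^{-k}$ by (A1), and at least $c4^{-k}$ by (A2). Its conditional density is thus at least $c2^{kd}$ on $Q_k(y)$.

Now let $l\le k$. On $Q_k(y)$ the function $a_l(\cdot)$ equals the constant $a_l$. Also $B(z,2^{-l})\subset B(w,2^{1-l})$, so $g_l\le\sqrt2\,(1+G_l(w))$. Hence the integrand of $L$ at $w$ has conditional expectation at least
\[
c\,2^{kd}\mu(Q_k(y))\sum_{l\le k}a_lg_l^p .
\]
Integrating over the sets $W_k$ yields
\[
\E[L\mid\F_t]\ge c\sum_{k\in\mathscr K}a_kg_k^{-2\nu}\sum_{l\le k}a_lg_l^{2\nu+1}.
\]
For $i\ge0$, let $m_i$ be the sum of the $a_k$ over those $k\in\mathscr K$ with $2^i\le g_k<2^{i+1}$. Keep only the pairs $l\le k$ that lie in the same class $i$. By Cauchy--Schwarz,
\[
\E[L\mid\F_t]\ge c\sum_{i\ge0}2^im_i^2\ge\frac c2\Big(\sum_{i\ge0}m_i\Big)^2\ge\frac c8 .
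\]
This proves \eqref{future}.

\medskip\noindent\emph{Step 4: the first regular hit.} Order $F$ so that the time coordinate is nondecreasing. Let $\Omega_z$ be the event that $z=(t,x)$ is the first regular hit. These events are disjoint, and $\Omega_z\in\F_t$. By \eqref{future} and \eqref{EL},
\[
c\sum_{z\in F}\P(\Omega_z)\le\sum_{z\in F}\E[L;\Omega_z]\le\E L\le C\kappa_n .
\]
By Step 1, every hit is regular outside an event of probability at most $C\kappa_n$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $t_0=\min I$ and $t_1=1+\max I$. For compact $A$, combine Proposition \ref{verify} with Theorems \ref{lower} and \ref{upper}. For Borel $A$, both the capacity and the hitting probability are suprema over compact subsets of $A$. This holds for the first by definition, and for the second by Choquet's capacitability theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{power}]
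Split the series for $\sigma(h)^2$ at $n=h^{-1/2}$, and the series for $\psi(x,0)^2$ at $n=1/|x|$. For the lower bound on $\psi$, the terms with $n\le1/|x|$ suffice. For small $h$ and $|x|$ we get
\[
\sigma(h)^2\asymp h^{\alpha\wedge2H}\Big(\log\frac1h\Big)^{\1_{\{\alpha=2H\}}},\qquad
\psi(x,0)^2\asymp|x|^{2(\alpha\wedge1)}\Big(\log\frac1{|x|}\Big)^{\1_{\{\alpha=1\}}}.
\]
Also $\psi(x,0)>0$ for $x\ne0$, since two consecutive $q_n$ are positive. Hence $V(r)\asymp r^\beta(\log(e/r))^{-\theta}$ on $(0,1]$, and \eqref{D} holds.

If $\alpha\ne2H$, then $\theta\in\{0,\frac12\}$. If $\alpha=2H$ and $\beta=d$, then $H\le\frac12$, because $\beta=1+1/H\in(2,3)$ when $H>\frac12$. In that case $\theta>1$. Integration in \eqref{K} now gives the estimate of $K$.

Part (a) follows from Theorem \ref{main} and the fact that $\mathscr H_s(A)<\infty$ implies $\Capa_s(A)=0$ for $s\ge0$ (see \cite[Theorem 8.7]{Mat} for $s>0$). Part (b) follows from $\Capa_K(\{y\})=1/K(0)$.
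\end{proof}

\begin{proof}[Proof of Theorem \ref{fbm}]
Choose $\gamma<1$ larger than the index of $\sigma_0$, and set
\[
\sigma(h)=\sup_{0<s\le\delta}\sigma_0(s)\big(1\wedge(h/s)^\gamma\big).
\]
This function is as required in Section \ref{setting}, and $\sigma\asymp\sigma_0$ on $[0,\delta]$ by Potter's bounds for regularly varying functions.

Subdivide $E$ into finitely many small boxes. Extend each one slightly in the first coordinate, to a box $\T=[t_0,t_1]\times\Gamma$ whose diameter is less than $\delta$ and less than its distance to $0$. (If $N=1$, then $\Gamma$ is a point.) Take $\psi(x,y)=\sigma(|x-y|)$ and Lebesgue measure on $\Gamma$. Then $V\asymp\tau^N$ is doubling, and $K\asymp K_0$ on bounded sets. Condition (A1) is clear, (A2) and (A3) follow from \eqref{slnd}, and (A4) follows from Lemma \ref{bessel}. Apply Theorems \ref{lower} and \ref{upper} on each box, and pass to Borel sets as above.
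\end{proof}

\appendix
\section{Appendix: proof of Proposition \ref{counter}}

Let $r_i=2^{-10^i}$ and $N_i=r_i^{-6}$ for $i\ge1$. Set $q_{N_i}=1+r_i^2N_i^2$, and $q_n=1$ for all other $n$. We can write $u=u^0+\sum_iw_i$ with independent summands. Here $u^0$ is driven by space-time white noise, and $w_i$ has the single coefficient $r_i^2N_i^2$ at frequency $N_i$. Then
\begin{equation}\label{ex}
\sigma(h)^2\asymp h^{1/2}+\sum_ir_i^2(1\wedge N_i^2h),\qquad\psi(x,0)^2\asymp|x|+\sum_ir_i^2(1-\cos N_ix).
\end{equation}
In particular $\sigma(h)^2\le Ch^{1/12}$ and $\psi(x,0)^2\le C|x|^{1/6}$, so $u$ is H\"older continuous.

Fix a large $i$, and write $r=r_i$, $N=N_i$, $w=w_i$ and $U=u-w$. All constants below are independent of $i$. We work on $[1,2]\times S^1$. By Dudley's bound, $\E\sup|w_j|\le Cr_j\sqrt{\log N_j}$, and the mean oscillation of $w_j$ on a rectangle with sides $h$ (time) and $\ell$ (space) is at most $Cr_jN_j(\sqrt h+\ell)$. Use the first bound for $j>i$ and the second for $j<i$. On an $\e^4\times\e^2$ rectangle, with $r^5\le\e\le r^{1/2}$, we find
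\begin{equation}\label{osc}
\E\operatorname{osc}U\le C(\e+r^{-1/2}\e^2+r^9)\le C\e .
\end{equation}
Let $\pi(A)=\P\{u([1,2]\times S^1)\cap A\ne\emptyset\}$. In this appendix $B(y,s)$ denotes a closed Euclidean ball.

\medskip\noindent\emph{(i) For $|y|\le\frac12$, $\pi(B(y,r^4))\ge cr$.} By \eqref{ex}, $V(s)\le Cs^6$ for all $s$. For $s\le cr$ we also have $\tau(s)\le Cs^2/(rN)^2$ and $v(s)\le C(s^2+N^{-1})s/r$. Thus $V(s)\le Cr^9s^3(s^2+r^6)$ in this range. The uniform measure on $B(y,r^4)$ therefore has $K$-energy at most
\[
C+C\int_0^1\frac{V(s)}{(s\vee r^4)^7}\,\frac{ds}s\le\frac Cr .
\]
Now apply Theorem \ref{lower}.

\medskip\noindent\emph{(ii) For fixed large $\Lambda$, let $A$ be the union of the balls $B(y,r^4)$ with $y\in6r\mathbb Z^7$ and $|y|\le\Lambda r$. Then $\pi(A)\le C\Lambda r$ for large $i$, with $C$ independent of $\Lambda$.} If $u(z)\in A$, then $|U(z)|\le3\Lambda r$ or $|w(z)|\ge\Lambda r$.

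For the first alternative, use \eqref{osc} with $\e=\Lambda r$, and Lemma \ref{cond}(b) on each of $C\e^{-6}$ rectangles. The probability is at most $C\Lambda r$.

For the second, use $Cr^{-27}$ rectangles $R$ with sides $r^{18}\times r^9$. On each of them, $\E\operatorname{osc}u\le Cr^4$ and $\E\sup_R|w|\le Cr$. Apply Lemma \ref{cond}(b), with the seminorm $\sup_R|w|/r$, to each rectangle and each of the $C\Lambda^7$ balls. The total is at most $C\Lambda^7r^{-27}r^{28}e^{-c\Lambda^2}\le Cr$.

\medskip\noindent\emph{(iii) $\pi(B(0,2r))/r\to\infty$ as $i\to\infty$.} Fix $\Lambda$ and let $\e=\Lambda r$. Condition on $f=U-u^0$, which satisfies $\sup|f|\le C$ with probability at least $\frac12$. Let $L$ be the measure of $\{z\in E:|U(z)|<\e\}$, where $E$ is a fixed small rectangle in $[1,\frac32]\times S^1$. For such $f$, conditions (A1) and (A3) for $u^0$ give $\E[L\mid f]\ge c\e^7$ and
\[
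\E[L^2\mid f]\le C\e^7\int_E\int_E\Big(1\wedge\frac{\e}{|t-s|^{1/4}+|x-y|^{1/2}}\Big)^7dt\,dx\,ds\,dy\le C\e^{13}.
\]
So $U$ enters the open ball of radius $\Lambda r$ on $E$ with probability at least $c\Lambda r$, where $c$ does not depend on $\Lambda$. Choose such a point $(t,x)$ measurably in terms of $U$.

By \eqref{osc} with $\e=r^{5/4}$, Borell--TIS and a union bound, outside an event of probability $o(r)$ the field $U$ varies by at most $r$ on every time segment of length $r^5$. Given $U$, the process
\[
s\mapsto r^{-1}w(t+N^{-2}s,x),\qquad0\le s\le r^{-7},
\]
is a standard Ornstein--Uhlenbeck process in $\R^7$. Its initial law is centered Gaussian, with coordinate variances at most $\frac12$. By recurrence, it comes within distance $1$ of $-U(t,x)/r\in B(0,\Lambda)$ with probability tending to $1$, uniformly in this target and in $(t,x)$. At that moment $|u|\le2r$. Hence $\pi(B(0,2r))\ge c\Lambda r$ for large $i$, and $\Lambda$ was arbitrary.

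\medskip
Suppose now that $\pi\asymp\Capa_k$. Since $\Capa_k(B(0,2r))\le1/k(4r)$, (iii) gives $k(4r)=o(1/r)$. The set $A$ of (ii) consists of at least $c\Lambda^7$ balls, at mutual distances at least $4r$. By (i), each of them carries a probability measure of $k$-energy at most $C/r$. The average of these measures has energy at most $C/(\Lambda^7r)+k(4r)$. Hence $\pi(A)\ge c\Lambda^7r$ for large $i$. For large $\Lambda$ this contradicts (ii).\qed

\end{document}
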